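\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cov}{\mathcal K}
\newcommand{\pmo}{\{-1,1\}}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Rademacher type determines the size of sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
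\maketitle

\begin{abstract}
Let $X$ be an infinite-dimensional Banach space, let $1\le p<\infty$, and let
$F(x)=\|A_1x\|_X^p+\cdots+\|A_mx\|_X^p$ for linear maps $A_i:\R^n\to X$.
We ask how many reweighted terms are needed, in the worst case, to approximate $F$ everywhere within a factor $1\pm\e$.
Among bounds that are polynomial in $1/\e$, we show that the optimal exponent of $n$ is
\[
\max\left\{1,\ \frac p2,\ \frac12+\frac{p}{2q}\right\},
\]
where $q$ is the supremum of the Rademacher types of $X$.
In particular, the exponent is $1$ if and only if $p\le q$.

Jambulapati, Lee, Liu, and Sidford asked whether uniform smoothness can be removed from their near-linear bound.
Our formula settles this space by space. For instance, sums of squares of $\ell_1$ norms can require $n^{3/2-o(1)}$ terms at accuracy $n^{-o(1)}$.
The lower bounds are built from locally decodable codes.
\end{abstract}

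\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix $1\le p<\infty$ and semi-norms $N_1,\ldots,N_m$ on $\R^n$, and write
\[
F(x):=N_1(x)^p+\cdots+N_m(x)^p .
\]
An \emph{$s$-sparse $\e$-approximation} of $F$ is a choice of weights $w_1,\ldots,w_m\ge0$, at most $s$ of them non-zero, for which
\[
\Big|F(x)-\sum_{i=1}^m w_iN_i(x)^p\Big|\le \e F(x),\qquad \forall x\in\R^n .
\]
Cut and spectral sparsifiers of graphs \cite{BK96,BSS12} are examples with $p=1$ and $p=2$.

When every $N_i$ has the form $|\langle a_i,x\rangle|$, about $n^{\max(1,p/2)}$ terms suffice \cite{BLM89,Tal90}. For $1\le p\le2$ the logarithmic factors in this bound have now been removed \cite{BSS12,RR26,DK26}.
Jambulapati, Lee, Liu, and Sidford \cite{JLLS23} took up general semi-norms.
For $p=1$ they obtained $n(\log (n/\e))^{O(1)}/\e^2$ terms with no hypothesis on the summands.
For $p>1$ they recovered the exponent $\max(1,p/2)$ when $F^{1/p}$ is equivalent to a $\min(p,2)$-uniformly smooth norm.
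Without that assumption their exponent is $2-1/p$ for $p\le 2$, and they asked whether smoothness is needed.

We determine exactly how the exponent depends on the geometry of the summands.
For a real Banach space $X$ and $0<\e<1$, let $s_{p,X}(n,\e)$ be the least $s$ such that every finite sum $\sum_i\|A_ix\|_X^p$, with $A_i:\R^n\to X$ linear, has an $s$-sparse $\e$-approximation. The \emph{sparsification exponent} of $X$ is
\[
\alpha_p(X):=\inf\left\{\beta:\ \exists C\ \ \forall n,\e\quad s_{p,X}(n,\e)\le Cn^\beta\e^{-C}\right\}.
\]
A semi-norm $\|\cdot\|$ has \emph{type $q\in[1,2]$ with constant $T\ge1$} if, for all vectors $v_1,\ldots,v_K$ and independent uniform signs $\xi_1,\ldots,\xi_K$,
\begin{equation}\label{eq:type}
\E\Big\|\sum_{j=1}^K\xi_jv_j\Big\|\le T\Big(\sum_{j=1}^K\|v_j\|^q\Big)^{1/q}.
\end{equation}
Every semi-norm has type $1$ with constant $1$. Let $q_X$ be the supremum of those $q$ for which $X$ has type $q$, and put
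\[
\alpha(p,q):=\max\left\{1,\ \frac p2,\ \frac12+\frac p{2q}\right\}.
\]

\begin{theorem}\label{thm:main}
For every infinite-dimensional Banach space $X$ and every $1\le p<\infty$,
\[
\alpha_p(X)=\alpha(p,q_X).
\]
In particular, $\alpha_p(X)=1$ if and only if $p\le q_X$.
\end{theorem}

This is a consequence of two quantitative statements.

\begin{theorem}[Sums of powers of norms of type $q$]\label{thm:upper}
Suppose that each of $N_1,\ldots,N_m$ has type $q$ with constant $T$, and let $\bar p:=\max(p,2)$.
For every $\e\in(0,1)$, the sum $F$ has an $s$-sparse $\e$-approximation with
\[
s\le C_p\,T^p\,\frac{n^{\alpha(p,q)}}{\e^{\bar p}}\left(\log\frac{2Tn}{\e}\right)^{8\bar p},
\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $X$ be infinite-dimensional, $1\le p<\infty$, and $\eta\in(0,1)$. For all sufficiently large $n$,
\[
s_{p,X}\left(n,(\log n)^{-2/\eta}\right)\ge n^{\alpha(p,q_X)-\eta}.
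\]
\end{theorem}

Theorem~\ref{thm:lower} gives $\alpha_p(X)\ge\alpha(p,q_X)$. The reverse inequality follows from Theorem~\ref{thm:upper} on letting $q\uparrow q_X$, or on taking $q=1$ if $q_X=1$.

\paragraph{Application to $\ell_q$ and Schatten norms}
Sums $\sum_i\|A_ix\|_q^p$ are known to have exponent $\max(1,p/2)$ when $2\le q<\infty$ or $q=p$; see \cite{JLLS23} and the work of Manoj and Ovsiankin \cite{MO25}.
For $1\le q\le2$, both $\ell_q$ and the Schatten class $S_q$ have type $q$ and no larger type, so we obtain all the remaining cases.
For sums of squares the result reads as follows.

\begin{corollary}
Let $1\le q\le2$. A sum of squares of $\ell_q$ norms, or of Schatten $q$-norms, of linear functions on $\R^n$ has an $\e$-approximation with
$O(\e^{-2}n^{1/2+1/q}(\log (2n/\e))^{16})$ terms. No bound of the form $Cn^\beta\e^{-C}$ holds with $\beta<1/2+1/q$.
\end{corollary}

Thus the exponent $3/2$, proved in \cite{JLLS23} for squares of arbitrary norms, is already forced by the $\ell_1$ norm.

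\paragraph{Fixed accuracy and locally decodable codes}
In Theorem~\ref{thm:lower} the error tends to zero at a polylogarithmic rate. For $\ell_1$, a bound of $n(\log n)^{O(1)}$ fails even when the error is constant.

\begin{theorem}\label{thm:fixed}
There are constants $\e_0,c>0$ such that, for all sufficiently large $n$,
\[
s_{2,\ell_1}(n,\e_0)\ge n\exp\left(c\,\frac{(\log\log n)^2}{\log\log\log n}\right).
\]
\end{theorem}

We do not determine the exponent at fixed accuracy, and Lemma~\ref{lem:code} shows that this question is tied to a difficult one in coding theory.
Suppose that $s_{2,\ell_1}(n,\e)\le C(\e)n^{3/2-c}$ for some $c>0$ independent of $\e$.
Then a binary linear locally decodable code of length $d$, with any constant number of queries, could encode only $O(d^{1-2c})$ bits.
In the classical bounds \cite{KT00,KdW04}, the saving in the exponent tends to $0$ as the number of queries grows.

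\paragraph{Further questions}
We have not optimized the logarithmic factors in Theorem~\ref{thm:upper}, nor the power of $\e$ when $p>2$.
The proof shows that the weights exist, and does not give an efficient way to find them.

\subsection{Superposing witnesses}

The upper bound comes from repeated random halving, as in \cite{Tal90}. Each step requires a bound on the $\ell_\infty$ covering numbers of
\begin{equation}\label{eq:class}
\cF:=\left\{(N_1(x),\ldots,N_m(x)):F(x)\le1\right\}\subseteq[0,1]^m .
\end{equation}
In \cite{JLLS23}, such bounds come from a dual Sudakov inequality, and this is where smoothness is used. We bound the shattering dimension of $\cF$ instead.

Suppose that $\cF$ shatters $M$ disjoint sets of $k$ coordinates with margin $t$.
Each set then stores $k$ bits, in the sense that every pattern of bits has a witness $x$ with $F(x)\le1$.
Add up $K$ random witnesses with random signs.
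The sum lies in $\R^n$, so it cannot retain $Kk$ bits once $Kk$ is much larger than $n$.
The witnesses must therefore interfere with one another at scale $t$.
On the other hand, \eqref{eq:type} limits the total interference. For $q\le p\le2$, comparing the two gives, up to logarithms,
\[
Mk^2t^p\lesssim T^pn\,K^{p/q-1},\qquad K\approx n/k .
\]

To improve this, note that one shattered set has only $2^k$ witnesses, so each of its bits can be read using $2^k$ linear functionals.
A maximum of so few functionals cannot detect the failure of type $2$ on more than about $k$ vectors.
This replaces $K$ by $\min(k,K)$ in the bound. The worst case is $k=K=\sqrt n$, which gives the exponent $\frac12+\frac p{2q}$.

\subsection{Lower bounds from codes}

The lower bound realizes this worst case. It uses about $\sqrt n$ semi-norms on a space of dimension about $\sqrt n$ whose values can be varied independently.
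The witnesses are the words of a Reed--Muller code, written with entries $\pm1$. The $i$th semi-norm runs all the local decoders for the $i$th message bit.
A decoder computes a parity of $g$ symbols, and for $q<2$ an $\ell_q$ norm can detect such a parity with relative margin $g^{-O(1)}$.
We then place many copies of this configuration on nearly disjoint sets of coordinates.

Locally decodable codes were used to produce examples in Banach space theory by Bri\"et, Naor, and Regev \cite{BNR12}.
The Fourier spectrum of $|x_1+\cdots+x_g|^q$, and the idea of combining nearly orthogonal copies of a hard instance, appear in the subspace sketch lower bounds of Li, Wang, and Woodruff \cite{LWW21}.

\section{Preliminaries}

We write $[n]:=\{1,\ldots,n\}$ and use natural logarithms. A number is \emph{dyadic} if it is an integer power of $2$.
The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$ depending only on $p$.
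The symbols $\xi_1,\xi_2,\ldots$ always denote independent uniform signs.

\paragraph{Type}
We need two classical results; see \cite{MS86}. The first is Kahane's inequality: for any semi-norm,
\begin{equation}\label{eq:kahane}
\Big(\E\Big\|\sum_j\xi_jv_j\Big\|^p\Big)^{1/p}\lesssim\E\Big\|\sum_j\xi_jv_j\Big\| .
\end{equation}

\begin{theorem}[Maurey--Pisier \cite{MP76}]\label{thm:mp}
Let $X$ be infinite-dimensional. For every $\theta>0$, every finite-dimensional subspace of $\ell_{q_X}$ embeds linearly in $X$ with distortion at most $1+\theta$.
\end{theorem}

Multiplying each summand of $F$ by a function with values in $[1,1+\e/4]$ turns the weights of an $\e/2$-approximation of the new sum into those of an $\e$-approximation of $F$. Hence Theorem~\ref{thm:mp} gives
\begin{equation}\label{eq:transfer}
s_{p,X}(n,\e/2)\ge s_{p,\ell_{q_X}}(n,\e).
\end{equation}
We also note that $s_{p,X}(n,\e)$ is non-decreasing in $n$ and non-increasing in $\e$.

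\subsection{Shattering, covering numbers, and chaining}

\begin{definition}
A set $\cF\subseteq\R^J$ \emph{$t$-shatters} $I\subseteq J$ if there are levels $(\theta_i)_{i\in I}$ such that, for every $\sigma\in\pmo^I$, some $f\in\cF$ satisfies $\sigma_i(f_i-\theta_i)\ge t$ for all $i\in I$.
The largest size of a $t$-shattered set is denoted $\fat(\cF,t)$.
We write $\cov(\cF,t)$ for the least number of $\ell_\infty$ balls of radius $t$, centered in $\cF$, that cover $\cF$.
\end{definition}

\begin{theorem}[{\cite{ABCH97}; see also \cite[Thm.~12.8]{AB99}}]\label{thm:abch}
For nonempty $\cF\subseteq[-1,1]^J$ and $0<t\le1$,
\[
\log\cov(\cF,8t)\lesssim\fat(\cF,t)\,\big(\log(2|J|/t)\big)^2 .
\]
\end{theorem}

This includes the case $\fat(\cF,t)=0$, in which $\cF$ has $\ell_\infty$ diameter at most $2t$. We will apply the theorem twice, each time through the next lemma.

\begin{lemma}\label{lem:chaining}
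Let $\cF\subseteq[-1,1]^J$ be nonempty and let $t_0\le h\le1$ be dyadic. Suppose that $\Psi:\cF\to\R^J$ satisfies, for all $f,f'\in\cF$,
\[
\|\Psi f-\Psi f'\|_2\le a\min(\|f-f'\|_\infty,h),\qquad
\|\Psi f-\Psi f'\|_1\le b\,\|f-f'\|_\infty .
\]
Then
\[
\E\sup_{f\in\cF}\langle\xi,\Psi f\rangle\lesssim bt_0+a\log(2|J|/t_0)\sum_{\substack{t_0\le t\le h\\ t\ \mathrm{dyadic}}}t\sqrt{\fat(\cF,t)} .
\]
\end{lemma}

\begin{proof}
Let $\cF_0\subseteq\cF$ be an $8t_0$-net of size $\cov(\cF,8t_0)$. Passing from $\cF$ to $\cF_0$ changes the supremum by at most $8bt_0$.
The set $\Psi(\cF_0)$ has Euclidean diameter at most $ah$ and at most $\cov(\cF,8t_0)$ points. For each $t\ge t_0$, it is covered by $\cov(\cF,8t)$ Euclidean balls of radius $8at$.
Dudley's entropy bound for subgaussian processes \cite{LT91} therefore gives
\[
\E\sup_{f\in\cF_0}\langle\xi,\Psi f\rangle\lesssim a\sum_{\substack{t_0\le t\le h\\ t\ \mathrm{dyadic}}}t\sqrt{\log\cov(\cF,8t)} .
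\]
Now apply Theorem~\ref{thm:abch}.
\end{proof}

\section{Sparsification for norms of type $q$}

In this section we prove Theorem~\ref{thm:upper}. If $q>p$, then type $q$ implies type $p$ with the same constant, and $\alpha(p,q)=\alpha(p,p)=1$. So we may assume that
\[
1\le q\le r:=\min(p,2).
\]
We abbreviate $\alpha:=\alpha(p,q)$, and note that $\alpha\le p$.

\subsection{Type estimates for maxima of few functionals}

\begin{lemma}\label{lem:few}
Let $\|\cdot\|$ be a semi-norm of type $q$ with constant $T$, and let $k\ge1$. Let $\cA$ be a nonempty set of at most $2^k$ linear functionals, each satisfying $|a(v)|\le\|v\|$ for all $v$, and put $\|v\|_\cA:=\max_{a\in\cA}|a(v)|$.
Then for all $v_1,\ldots,v_K$,
\[
\E\Big\|\sum_{j=1}^K\xi_jv_j\Big\|_\cA^p\lesssim\Lambda(k,K)\sum_{j=1}^K\|v_j\|^p,
\]
where
\[
\Lambda(k,K):=T^p(\log 2K)^{3p}\,\min(k,K)^{p/q-p/r}\,K^{p/r-1}.
\]
\end{lemma}

\begin{proof}
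Put $\kappa:=\min(k,K)$. We first show that if $u_1,\ldots,u_J$ have $\|u_j\|\le1$ and $J\le K$, then
\begin{equation}\label{eq:flat}
\E\Big\|\sum_{j=1}^J\xi_ju_j\Big\|_\cA\lesssim T(\log2K)^2\,\kappa^{1/q-1/r}J^{1/r}.
\end{equation}
If $J\le k$, then $J\le\kappa$, and \eqref{eq:type} bounds the left-hand side by $TJ^{1/q}\le T\kappa^{1/q-1/r}J^{1/r}$.

Suppose that $J>k$, so that $\kappa=k$. Consider
\[
\mathcal G:=\{\pm(a(u_1),\ldots,a(u_J)):a\in\cA\}\subseteq[-1,1]^J .
\]
Let $I$ be a nonempty set that is $t$-shattered by $\mathcal G$. Since $|\mathcal G|\le2^{k+1}$, we have $|I|\le2k$.
For $\sigma\in\pmo^I$, let $a_\sigma\in\pm\cA$ realize the pattern $\sigma$. Then
\[
2t|I|\le(a_\sigma-a_{-\sigma})\Big(\sum_{j\in I}\sigma_ju_j\Big)\le2\Big\|\sum_{j\in I}\sigma_ju_j\Big\| .
\]
Averaging over $\sigma$ gives $t|I|\le T|I|^{1/q}$. It follows that, for every $t>0$,
\[
t\sqrt{\fat(\mathcal G,t)}\le T(2k)^{1/q-1/2}.
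\]
Apply Lemma~\ref{lem:chaining} to $\mathcal G$ with $\Psi$ the identity, $h=1$, $a=2\sqrt J$, $b=J$, and a dyadic $t_0\in(\frac1{2J},\frac1J]$.
The left-hand side of \eqref{eq:flat} is then $\lesssim T(\log 2K)^2k^{1/q}(J/k)^{1/2}$.
Since $(J/k)^{1/2}\le(J/k)^{1/r}$, this proves \eqref{eq:flat}.

For general vectors, scale so that $\sum_j\|v_j\|^r=1$. Those with $\|v_j\|\le1/K$ contribute at most $1$ to $\|\sum_j\xi_jv_j\|_\cA$.
The others fall into $O(\log2K)$ groups according to the integer $l\ge0$ with $2^{-l-1}<\|v_j\|\le2^{-l}$, and group $l$ has at most $2^{(l+1)r}$ members.
Applying \eqref{eq:flat} to each group, and undoing the scaling, gives
\[
\E\Big\|\sum_{j=1}^K\xi_jv_j\Big\|_\cA\lesssim T(\log2K)^3\kappa^{1/q-1/r}\Big(\sum_{j=1}^K\|v_j\|^r\Big)^{1/r}.
\]
The lemma follows from \eqref{eq:kahane} and the inequality $(\sum_j\|v_j\|^r)^{p/r}\le K^{p/r-1}\sum_j\|v_j\|^p$.
\end{proof}

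\subsection{Entropy estimates}

From now on, $N_1,\ldots,N_m$ have type $q$ with constant $T$. We write $N:=F^{1/p}$, which is a semi-norm, and take $\cF$ as in \eqref{eq:class}. The next lemma is the main step.

\begin{lemma}[Disjoint shattered sets]\label{lem:disjoint}
Let $0<t\le1$ and $k\ge1$. If $\cF$ $t$-shatters each of $M$ pairwise disjoint sets $I_1,\ldots,I_M\subseteq[m]$ of size $k$, then
\[
Mk^2t^p\lesssim T^pn^\alpha\big(\log(2n/t)\big)^{4p}.
\]
\end{lemma}

\begin{proof}
Enumerate each set as $I_c=\{i(c,1),\ldots,i(c,k)\}$. There are levels $\theta_i$, and points $x_{c,\sigma}$ for $c\in[M]$ and $\sigma\in\pmo^k$, such that $N(x_{c,\sigma})\le1$ and
\begin{equation}\label{eq:witness}
\sigma_l\big(N_i(x_{c,\sigma})-\theta_i\big)\ge t\qquad\text{whenever } i=i(c,l).
\end{equation}
For $i\in I_c$, use the Hahn--Banach theorem to choose a norming functional for $N_i$ at each of the $2^k$ points $x_{c,\sigma}$.
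Let $N_i'$ be the maximum of the absolute values of these functionals. Then
\[
N_i'\le N_i\le N,\qquad\text{and}\qquad N_i'(x_{c,\sigma})=N_i(x_{c,\sigma})\quad\text{for all }\sigma .
\]

\smallskip\noindent\emph{Encoding.}
Put $L:=\log(2n/t)$ and $K:=\lceil200nL/k\rceil$. For $j\in[K]$, choose $c_j\in[M]$, $\sigma^j\in\pmo^k$, and $\xi_j\in\pmo$, all uniformly and independently. Define
\[
x_j:=x_{c_j,\sigma^j},\qquad S:=\sum_{j=1}^K\xi_jx_j,\qquad S_j:=S-\xi_jx_j .
\]
We have $N(S)\le K$. By the usual volume argument in $\R^n/\ker N$, the set $\{N\le K\}$ has a $t/4$-net with respect to $N$ of size at most $(9K/t)^n$.
Fix such a net, and let $\hat S$ be a point of it with $N(S-\hat S)\le t/4$.

\smallskip\noindent\emph{Decoding.}
For $j\in[K]$ and $l\in[k]$, let $i=i(c_j,l)$ and guess
\[
\hat\sigma^j_l:=\sign\big(N_i'(\hat S)-\theta_i\big),
\]
where $\sign(0):=1$. Let $\rho$ be the expected fraction of the $Kk$ guesses that are wrong.

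Condition on $c_1,\ldots,c_K$. The vector $(\sigma^j_l)$ is still uniform in $\pmo^{Kk}$, and $(\hat\sigma^j_l)$ lies in a fixed set of at most $(9K/t)^n$ sign vectors.
Since $K\le400nL$ and $L\ge\log2$, we have $\log(9K/t)\le14L$. The maximal inequality for subgaussian variables gives
\[
(1-2\rho)Kk=\E\sum_{j,l}\sigma^j_l\hat\sigma^j_l\le\sqrt{2Kk\cdot14nL}\le\frac{Kk}2 .
\]
Hence $\rho\ge1/4$.

We now bound $\rho$ from above. For $i=i(c_j,l)$,
\[
|N_i'(\hat S)-N_i(x_j)|=|N_i'(\hat S)-N_i'(\xi_jx_j)|\le\frac t4+N_i'(S_j).
\]
By \eqref{eq:witness}, the guess $\hat\sigma^j_l$ can be wrong only if $N_i'(S_j)\ge t/2$.
In particular $K>1$, since otherwise $S_1=0$ and $\rho=0$. Thus $k<200nL$, and so
\begin{equation}\label{eq:product}
kK\le n':=400nL .
\end{equation}
The index $c_j$ is uniform and independent of $S_j$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\rho\le\frac1K\sum_{j=1}^K\frac{(2/t)^p}{Mk}\sum_{i\in I_1\cup\cdots\cup I_M}\E N_i'(S_j)^p .
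\end{equation}
Apply Lemma~\ref{lem:few} to each $N_i'$, conditionally on $x_1,\ldots,x_K$. Since the sets $I_c$ are disjoint, the inner sum in \eqref{eq:markov} is
\[
\lesssim\Lambda(k,K)\sum_{j'\ne j}\E F(x_{j'})\le K\Lambda(k,K).
\]
Together with $\rho\ge1/4$ and $\log 2K\lesssim L$, this yields
\begin{equation}\label{eq:threeterm}
Mk^2t^p\lesssim T^pL^{3p}\cdot k\,K^{p/r}\min(k,K)^{p/q-p/r}.
\end{equation}

Finally, write $k=(n')^\beta$ with $\beta\in[0,1]$. By \eqref{eq:product}, $K\le(n')^{1-\beta}$. So the product of the last three factors in \eqref{eq:threeterm} is at most $n'$ raised to the power
\[
\beta+(1-\beta)\frac pr+\min(\beta,1-\beta)\Big(\frac pq-\frac pr\Big).
\]
This function of $\beta$ is affine on $[0,\frac12]$ and on $[\frac12,1]$. Its values at $0,\frac12,1$ are $\max(1,\frac p2)$, $\frac12+\frac p{2q}$, and $1$, so its maximum is $\alpha$.
Since $(n')^\alpha\lesssim n^\alpha L^p$, the proof is complete.
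\end{proof}

For $J\subseteq[m]$, let $\cF_J$ be the projection of $\cF$ to the coordinates in $J$.

\begin{corollary}\label{cor:prune}
Let $m\ge\max(n,3)$. There are a set $J\subseteq[m]$ with $|J|\ge m/2$ and a number $\delta$ with
\[
\frac1m\le\delta\lesssim\frac{T^pn^\alpha(\log m)^{4p+1}}{m},
\]
such that $\fat(\cF_J,t)\le\delta t^{-p}$ for every dyadic $t\in[m^{-4},1]$.
\end{corollary}

\begin{proof}
For $t\in[m^{-4},1]$, Lemma~\ref{lem:disjoint} gives $Mk^2t^p\le Q$ for some $Q$ with $1\le Q\lesssim T^pn^\alpha(\log m)^{4p}$.
Put $\delta:=14Q(\log m)/m$.
For each dyadic $t$ in this range, let $k_t:=\lceil\delta t^{-p}\rceil$ and take a maximal family of disjoint $t$-shattered sets of size $k_t$.
Its union has at most $Q/(k_tt^p)\le Q/\delta$ elements.
There are at most $7\log m$ values of $t$, so these unions cover at most $m/2$ indices in total.
Let $J$ consist of the other indices. By maximality, $\fat(\cF_J,t)\le k_t-1\le\delta t^{-p}$.
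\end{proof}

\subsection{Sparsification}

\begin{lemma}\label{lem:halve}
If $m\ge\max(n,3)$, then $F$ has a $(3m/4)$-sparse $e(m)$-approximation, where, for a constant $C$ depending only on $p$,
\[
e(m):=C\left(\frac{T^pn^\alpha}m\right)^{1/\bar p}(\log m)^8 .
\]
\end{lemma}

\begin{proof}
Take $J$ and $\delta$ from Corollary~\ref{cor:prune}. We claim that
\begin{equation}\label{eq:rademacher}
\E\sup_{f\in\cF}\Big|\sum_{i\in J}\xi_if_i^p\Big|\lesssim\delta^{1/\bar p}(\log m)^3 .
\end{equation}
The left-hand side is at most $1$, so we may assume $\delta\le1$. Let $\zeta$ and $h_0$ be the largest dyadic numbers with $\zeta\le\delta^{1/\bar p}$ and $h_0\le m^{-2}$. Then $\zeta h_0\ge m^{-4}$.
For $y\in[0,1]$,
\[
y^p=\min(y,h_0)^p+\sum_{\substack{h_0\le h\le1/2\\ h\ \mathrm{dyadic}}}\psi_h(y),\qquad \psi_h(y):=\min(y,2h)^p-\min(y,h)^p .
\]
The first term contributes at most $1/m\le\delta^{1/\bar p}$ to \eqref{eq:rademacher}.

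Fix $h$ and put $\Psi f:=(\psi_h(f_i))_{i\in J}$.
Since $\sum_if_i^p\le1$, the vector $\Psi f$ has at most $h^{-p}$ non-zero entries. Also,
\[
|\psi_h(y)-\psi_h(y')|\lesssim h^{p-1}\min(|y-y'|,h).
\]
So Lemma~\ref{lem:chaining} applies to $\cF_J$ with $a\lesssim h^{p/2-1}$ and $b\lesssim1/h$. With $t_0=\zeta h$, it gives
\begin{align*}
\E\sup_{f\in\cF}\langle\xi,\Psi f\rangle
&\lesssim\zeta+\sqrt\delta\,\log m\sum_{\substack{\zeta h\le t\le h\\ t\ \mathrm{dyadic}}}(t/h)^{1-p/2}\\
&\lesssim\zeta+\sqrt\delta\,\zeta^{1-\bar p/2}(\log m)^2\lesssim\delta^{1/\bar p}(\log m)^2 .
\end{align*}
Because $0\in\cF$ and $\Psi0=0$, inserting absolute values costs at most a factor $2$. Summing over the $O(\log m)$ values of $h$ proves \eqref{eq:rademacher}.

Choose signs for which the supremum in \eqref{eq:rademacher} is at most its expectation. After negating them if necessary, at least half are $-1$.
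Set $w_i:=1+\xi_i$ for $i\in J$, and $w_i:=1$ otherwise. At least $m/4$ of the weights vanish.
By homogeneity, and since $3+(4p+1)/\bar p\le8$, they form an $e(m)$-approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $s$ be the bound in the statement. Apply Lemma~\ref{lem:halve} repeatedly while more than $s$ terms remain.
This is permitted because rescaling a semi-norm does not change its type constant.
Counting backward from the last step, the $j$th step ($j\ge0$) begins with at least $(4/3)^js$ terms.
Since $e(\lambda s)\lesssim\lambda^{-1/(2\bar p)}e(s)$ for $\lambda\ge1$, the errors of all the steps have sum $\lesssim e(s)$.
For $C_p$ large enough this sum is at most $\e/2$, and the final weights form an $\e$-approximation of $F$.
\end{proof}

\begin{remark}
The smoothness hypothesis in \cite{JLLS23} concerns $N$ rather than the summands, and it too can be replaced by type.
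If $N$ has type $r$ with constant $T$, then the inner sum in \eqref{eq:markov} is at most $\E N(S_j)^p\lesssim T^pK^{p/r}$.
All the intermediate sums in the iteration are within a factor $2$ of $F$, so they have type $r$ with constant $O(T)$.
The proof then gives the bound of Theorem~\ref{thm:upper} with exponent $\max(1,p/2)$.
\end{remark}

\section{Lower bounds}

\subsection{Gluing shattered configurations}

The following lemma turns one shattered configuration into a sum that resists sparsification. The copies are placed along the polynomial design of Nisan and Wigderson \cite{NW94}.

\begin{lemma}\label{lem:glue}
Let $N_1,\ldots,N_k$ be semi-norms on $\R^d$ of the form $\|A_ix\|_X$, with $N_i(x)\le\|x\|_1$.
Suppose there are $R>0$, $\gamma\in(0,1]$, and points $x_\sigma\in[-1,1]^d$, for $\sigma\in\pmo^k$, such that
\[
N_i(x_\sigma)^p=R^p(1+\gamma\sigma_i),\qquad\forall i,\sigma .
\]
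Then $s_{p,X}(2d^2,\gamma/8)\gtrsim\gamma kR^p$.
\end{lemma}

\begin{proof}
Choose a prime $D\in[d,2d]$ and identify $[d]$ with a subset of $\F_D$. Put
\[
u:=\lceil p\rceil,\qquad M:=\left\lceil\frac{\gamma R^p}{64u^p}\right\rceil .
\]
Since $R\le d$, we have $M\le D^{u+1}$. So we can choose a set $\Pi$ of $M$ distinct polynomials over $\F_D$ of degree at most $u$.
For $\pi\in\Pi$, define $P_\pi:\R^{[d]\times\F_D}\to\R^d$ by $(P_\pi y)_v:=y_{v,\pi(v)}$. Consider the following sum, in dimension $dD\le2d^2$:
\[
F(y):=\sum_{\pi\in\Pi}\sum_{i=1}^kN_i(P_\pi y)^p .
\]
Let $(w_{\pi,i})$ be the weights of a $\gamma/8$-approximation of $F$.

Fix $\pi$ and $\sigma$, and let $y:=P_\pi^\top x_\sigma$, so that $P_\pi y=x_\sigma$.
Two distinct polynomials in $\Pi$ agree in at most $u$ places, so $N_i(P_{\pi'}y)\le\|P_{\pi'}y\|_1\le u$ for $\pi'\ne\pi$.
The terms with $\pi'\ne\pi$ therefore contribute at most $(M-1)ku^p\le\gamma kR^p/64$ to $F(y)$. In particular, $F(y)\le3kR^p$.

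Taking $\sigma=(1,\ldots,1)$ shows that $\sum_iw_{\pi,i}\le4k$, and this holds for every $\pi\in\Pi$.
Consequently, for any $\pi$ and $\sigma$, the terms with $\pi'\ne\pi$ contribute at most $\gamma kR^p/16$ to the reweighted sum at $y$.
Comparing the two sums at $y$ and dividing by $R^p$, we obtain
\[
\Big|\sum_{i=1}^k(w_{\pi,i}-1)(1+\gamma\sigma_i)\Big|\le\frac{3\gamma k}8+\frac{\gamma k}{16}<\frac{\gamma k}2 .
\]
Use this for $\sigma_i=\sign(w_{\pi,i}-1)$ and for $-\sigma$, and subtract. The result is $\sum_i|w_{\pi,i}-1|<k/2$.
Thus more than $k/2$ of the weights $w_{\pi,i}$ are non-zero for each $\pi$, and more than $Mk/2\gtrsim\gamma kR^p$ are non-zero in total.
\end{proof}

The simplest case recovers a standard bound. Take $k=1$, $N_1(x)=|x_1+\cdots+x_d|$, and the two points $(1,\ldots,1)$ and $0$.
Then $\gamma=1$ and $R^p=d^p/2$, so for every non-zero space $X$,
\begin{equation}\label{eq:rankone}
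s_{p,X}(2d^2,1/8)\gtrsim d^p .
\end{equation}

\subsection{From codes to $\ell_q$ norms}

The next definition describes the usual normal form of a binary linear locally decodable code; see \cite{KT00,GKST06}.

\begin{definition}
A \emph{$(k,d,g,h)$-code} is a map $c:\pmo^k\to\pmo^d$ together with, for each $i\in[k]$, a family $\cM_i$ of $h$ pairwise disjoint $g$-element subsets of $[d]$, such that
\[
\prod_{v\in G}c(\sigma)_v=\sigma_i,\qquad\forall G\in\cM_i,\ \sigma\in\pmo^k .
\]
\end{definition}

\begin{lemma}[Detecting a parity]\label{lem:parity}
Let $1\le q<2$ and let $g\ge2$ be even. For $z\in\R^g$, define
\[
\varphi(z):=\E\Big[(1+\xi_1\cdots\xi_g)\,\Big|\sum_{v=1}^g\xi_vz_v\Big|^q\Big].
\]
Then $\varphi(z)\le\|z\|_1^q$. Moreover, $\varphi(z)=a+b\,z_1\cdots z_g$ for all $z\in\pmo^g$, where
\[
1\le a\le g,\qquad c_q\,g^{-1/2}\le|b|\le a,
\]
and $c_q>0$ depends only on $q$.
\end{lemma}

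\begin{proof}
The weight $1+\xi_1\cdots\xi_g$ is nonnegative with mean $1$, which gives the first claim.
Let $Y:=\xi_1+\cdots+\xi_g$. For $z\in\pmo^g$, the substitution $\xi_v\mapsto\xi_vz_v$ gives the stated formula with
\[
a=\E|Y|^q,\qquad b=\E\big[\xi_1\cdots\xi_g\,|Y|^q\big].
\]
Jensen's inequality gives $1\le a\le g^{q/2}$, and clearly $|b|\le a$.

Because $q<2$, there is a constant $B_q>0$ with $|y|^q=B_q\int_0^\infty(1-\cos\theta y)\,\theta^{-1-q}\,d\theta$ for all $y\in\R$.
We have $\E[\xi_1\cdots\xi_g]=0$ and $\E[\xi_1\cdots\xi_g\cos\theta Y]=(-1)^{g/2}(\sin\theta)^g$. Therefore
\[
|b|=B_q\int_0^\infty\frac{(\sin\theta)^g}{\theta^{1+q}}\,d\theta .
\]
The integrand is nonnegative. When $|\theta-\pi/2|\le g^{-1/2}$, we have $\theta\le\pi$ and $(\sin\theta)^g\ge(1-\frac1{2g})^g\ge\frac12$. Hence $|b|\ge B_q\pi^{-3}g^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:code}
Let $1\le q<2$ and $p\ge q$. There is a constant $c_0=c_0(p,q)>0$ such that, whenever a $(k,d,g,h)$-code exists,
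\[
s_{p,\ell_q}\left(8d^2,\ c_0\,g^{-3/2}\right)\ge c_0\,g^{-3/2}\,k\,h^{p/q}.
\]
\end{lemma}

\begin{proof}
If $g$ is odd, append $h\le d$ coordinates that always equal $1$. For each $i$, add a different one of them to each set in $\cM_i$.
This at most doubles $d$ and $g$. So it suffices to treat even $g$ and prove the bound in dimension $2d^2$.

For $x\in\R^d$ and $i\in[k]$, define
\[
N_i(x):=\Big(\sum_{G\in\cM_i}\varphi(x_G)\Big)^{1/q},
\]
where $x_G$ is the restriction of $x$ to $G$. This is the $\ell_q$ norm of a linear function of $x$.
Since the sets in $\cM_i$ are disjoint, Lemma~\ref{lem:parity} gives $N_i(x)\le\sum_G\|x_G\|_1\le\|x\|_1$.

Let $x_\sigma$ be the codeword $c(\sign(b)\sigma)$. Then $N_i(x_\sigma)^p$ equals $V_+$ or $V_-$ according to the sign of $\sigma_i$, where
$V_\pm:=\big(h(a\pm|b|)\big)^{p/q}$. The hypothesis of Lemma~\ref{lem:glue} therefore holds with
\[
R^p=\frac{V_++V_-}2\ge h^{p/q},\qquad
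\gamma=\frac{V_+-V_-}{V_++V_-}\ge\frac{|b|}a\ge c_q\,g^{-3/2}.
\]
Both estimates use $p/q\ge1$. Lemma~\ref{lem:glue} now gives the claim.
\end{proof}

\subsection{Reed--Muller codes}

We recall the standard construction in the form that we need.

\begin{lemma}\label{lem:rm}
Let $\ell\ge4$ be a power of $2$ and let $\mu\ge1$ be an integer. There is a $(k,\ell^\mu,\ell-1,h)$-code with $k\ge(\ell/(2\mu))^\mu$ and $h\ge\ell^{\mu-1}$.
\end{lemma}

\begin{proof}
Let $\chi:\F_\ell\to\pmo$ be a nontrivial additive character. Choose $U\subseteq\F_\ell$ of size $\lfloor(\ell-2)/\mu\rfloor+1\ge\ell/(2\mu)$, and list $U^\mu$ as $z_1,\ldots,z_k$.
For each $\sigma\in\pmo^k$, interpolation gives a polynomial $f_\sigma$ on $\F_\ell^\mu$, of degree less than $|U|$ in each variable, with $\chi(f_\sigma(z_i))=\sigma_i$ for all $i$.
Put $c(\sigma)_z:=\chi(f_\sigma(z))$ for $z\in\F_\ell^\mu$.

The total degree of $f_\sigma$ is at most $\ell-2$, so its values on any line sum to zero.
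Let $\cM_i$ consist of the lines through $z_i$, with $z_i$ removed.
These are $(\ell^\mu-1)/(\ell-1)$ disjoint sets of size $\ell-1$, and the product of $c(\sigma)$ over each of them is $\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $q:=q_X$. If $\alpha(p,q)=1$, use the sum $|x_1|^p+\cdots+|x_n|^p$, from which no term can be dropped. If $\alpha(p,q)=p/2$, use \eqref{eq:rankone}.
In the remaining case, $\alpha(p,q)=\frac12+\frac p{2q}>\max(1,\frac p2)$, which forces $q<p$ and $q<2$.

Let $\ell$ be the power of $2$ with $(\log n)^{1/\eta}\le\ell<2(\log n)^{1/\eta}$, and let $\mu$ be the largest integer with $8\ell^{2\mu}\le n$.
As $n\to\infty$, we have $\ell=n^{o(1)}$ and $\ell^\mu=n^{1/2-o(1)}$. Also $2\mu\le\log n\le\ell^\eta$.
The code of Lemma~\ref{lem:rm} therefore has
\[
k\ge\ell^{\mu(1-\eta)}=n^{(1-\eta)/2-o(1)},\qquad h\ge n^{1/2-o(1)} .
\]
By Lemma~\ref{lem:code} and \eqref{eq:transfer},
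\[
s_{p,X}\left(n,\ \tfrac12c_0\,\ell^{-3/2}\right)\ge n^{\frac12+\frac p{2q}-\frac\eta2-o(1)} .
\]
For large $n$ we have $(\log n)^{-2/\eta}\le\frac12c_0\ell^{-3/2}$, and the theorem follows.
\end{proof}

\subsection{Matching vector codes}

For constant accuracy we use the codes of Yekhanin \cite{Yek08} and Efremenko \cite{Efr12}. The version below rests on the following set systems.

\begin{theorem}[Grolmusz \cite{Gro00}]\label{thm:grolmusz}
There is a constant $c>0$ such that, for all large $\mu$, there are $k\ge\exp(c(\log\mu)^2/\log\log\mu)$ non-zero vectors $u_1,\ldots,u_k\in\{0,1\}^\mu$ with $\langle u_i,u_j\rangle\equiv0\pmod{15}$ if and only if $i=j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\mu$ be the largest integer with $8\cdot15^{2\mu}\le n$, and regard the vectors from Theorem~\ref{thm:grolmusz} as elements of $\Z_{15}^\mu$.
Let $\omega\in\F_{16}$ have multiplicative order $15$, and let $\chi$ be a nontrivial additive character of $\F_{16}$.
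Given $\sigma\in\pmo^k$, choose $\beta_j\in\F_{16}$ with $\chi(\beta_j)=\sigma_j$, and define
\[
f_\sigma(z):=\sum_{j=1}^k\beta_j\,\omega^{\langle z,u_j\rangle},\qquad c(\sigma)_z:=\chi(f_\sigma(z)),\qquad z\in\Z_{15}^\mu .
\]
In $\F_{16}$, the sum $\sum_{t\in\Z_{15}}\omega^{ta}$ equals $1$ if $a\equiv0\pmod{15}$ and vanishes otherwise. Hence, whenever $\langle z,u_i\rangle=0$,
\[
\sum_{t\in\Z_{15}}f_\sigma(z+tu_i)=\beta_i .
\]
The points $z$ with $\langle z,u_i\rangle=0$ form a subgroup of size at least $15^{\mu-1}$. It contains $u_i$, which has order $15$.
Let $\cM_i$ consist of $15^{\mu-2}$ cosets of $\langle u_i\rangle$ in this subgroup. We obtain a $(k,15^\mu,15,15^{\mu-2})$-code.

Lemma~\ref{lem:code} with $p=2$ and $q=1$ now gives
\[
s_{2,\ell_1}(n,\e_0)\gtrsim k\cdot15^{2\mu}\gtrsim kn
\]
for an absolute constant $\e_0>0$. Since $\mu$ is of order $\log n$, the bound on $k$ in Theorem~\ref{thm:grolmusz} completes the proof.
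\end{proof}

\end{document}
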